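\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\pca{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand\aca{\mathsf{ACA}_0}
\newcommand\rca{\mathsf{RCA}_0}
\newcommand\supp{\operatorname{supp}}
\newcommand\res{{\upharpoonright}}
\newcommand\cat{{}^\frown}
\newcommand\KB{\mathsf{KB}}
\newcommand\emp{\langle\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{Fast-Growing Hierarchies and Leftmost Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguilera, Pakhomov, and Weiermann extended the binary fast-growing hierarchy along a dilator $D$ to a functor $B_D$ on linear orders, and proved that $\Pi^1_1$-comprehension holds if and only if $B_D$ is always a dilator. Their proof depends on Freund's theorem on Bachmann-Howard fixed points, and through it on an ordinal analysis of Kripke-Platek set theory.

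We give a short combinatorial proof of the full equivalence over $\aca$. It uses a single auxiliary functor, which searches for the leftmost path of a tree, and a single embedding, defined by recursion on the natural numbers.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The \emph{binary fast-growing hierarchy} is generated from the successor function by composing functions with themselves and diagonalizing. Suppose that its indices come from $D(\omega)$, where $D$ is a weakly finite dilator, so that each index $\beta$ is denoted by a term with finitely many numerical parameters. Let $N\beta$ be the least number above these parameters. In the norm-based style of \cite{BCW94}, the hierarchy is given by
\begin{equation}\label{eqHierarchy}
B_\alpha(n)=\max\big(\{n+1\}\cup\{B_\beta(B_\beta(n)):\beta<\alpha\text{ and }N\beta\le n\}\big),
\end{equation}
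where $\alpha$ is an element of $D(\omega)$ or is the top index $D(\omega)$ itself.

Aguilera, Pakhomov, and Weiermann \cite{APW} discovered that $n\mapsto B_{D(\omega)}(n)$ extends to a functor $B_D$ on linear orders. They described this functor by a system of collapsing terms that makes sense for every dilator $D$, and they determined the strength of its wellfoundedness. The definitions are recalled in \S\ref{SectPrelim} and \S\ref{SectTrees}.

\begin{theorem}[Aguilera-Pakhomov-Weiermann]\label{MainIntro}
Over $\aca$, these statements are equivalent:
\begin{enumerate}
\item $\pca$;
\item $B_D$ is a weakly finite dilator whenever $D$ is;
\item $B_D$ is a dilator whenever $D$ is.
\end{enumerate}
\end{theorem}

The difficulty lies in deriving comprehension. In \cite{APW}, statement (2) is shown to imply (3), and (3) is used to construct a wellfounded Bachmann-Howard fixed point for each dilator. The proof then invokes Freund's theorem \cite{Fr19,Fr20} that the existence of such fixed points implies $\pca$. Freund obtains admissible sets by means of a functorial constructible hierarchy, a proof search in infinitary logic, and a relativized ordinal analysis of Kripke-Platek set theory. Later characterizations of $\pca$ by dilators, such as those of Uftring \cite{Uf23} and of Aguilera, Freund, and Weiermann \cite{AFW}, also proceed by reduction to fixed-point principles, and the iterated principles of Freund and Rathjen \cite{FR23} are again treated by ordinal analysis. We know of no earlier proof of Theorem \ref{MainIntro} that avoids this machinery.

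The proof given here needs none of it. Let $T$ be a tree with an infinite path. We define a weakly finite pre-dilator $E$ such that $E(X)$ consists of the finite attempts to build a path through $T$ while ranking, in $X$, the nodes to the left of that path. Each attempt asks for the ranks of just finitely many nodes, all of them on its left. This matches the rule by which the terms of $B_E(\omega)$ are formed, so these terms can themselves serve as the ranks. They then rank the whole tree, and so $B_E(\omega)$ is illfounded. Under either (2) or (3), it follows that $E(X)$ is illfounded for some wellorder $X$. A descending sequence in $E(X)$ converges to the leftmost path of $T$, and leftmost paths give $\Pi^1_1$-comprehension.

Several ingredients are borrowed. The plan of showing that a family of search trees cannot be a dilator, and then reading the desired object off a branch, is due to Rathjen \cite{Ra14} and Freund \cite{Fr19}. Trees of partial rankings go back to Shoenfield \cite{Sh61}, and the representation of $\Pi^1_2$ statements by pre-dilators to Girard (see Normann's proof in \cite[Annex 8.E]{GiII}). The equivalence between $\pca$ and the existence of leftmost paths is due to Marcone \cite{Ma96}. The use of a copy of $\omega$ to secure weak finiteness comes from \cite{APW}, and our proof of wellfoundedness recasts the one given there as a minimal bad sequence argument. The new step is to apply the search to leftmost paths, where the ordinal analysis can be replaced by the direct embedding of Lemma \ref{LemmaEmbedding}.

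In \S\ref{SectTrees} we present $B_D$ as a tree and compare it with \eqref{eqHierarchy}. In \S\ref{SectTheorem} we prove Theorem \ref{MainIntro}, using no result of \cite{APW} or \cite{Fr19}. A closing remark shows that the same idea proves the difficult direction of Freund's theorem.

\section{Preliminaries}\label{SectPrelim}
Our base theory is $\aca$; see Simpson \cite{Si09} for background. Linear orders are countable, and embeddings are strictly increasing maps.

A \emph{denotation system} $D$ is given by a set of terms, each with an arity, and by rules for comparing them. For a linear order $X$, the elements of $D(X)$ are the expressions $\alpha=d(x_1,\dots,x_n)$, where $d$ is an $n$-ary term and $x_1>\dots>x_n$ lie in $X$. We put $\supp\alpha=\{x_1,\dots,x_n\}$. The rules must order $D(X)$ linearly, and the comparison of two expressions may depend only on their terms and on the relative order of their parameters. Embeddings act by substitution of parameters. In particular, if $Y\subseteq X$, then $D(Y)$ is the suborder $\{\alpha\in D(X):\supp\alpha\subseteq Y\}$.

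Up to natural isomorphism, denotation systems are the same as \emph{pre-dilators}, i.e., functors on linear orders that preserve direct limits and pullbacks (Girard \cite{Gi81}). Since $B_D$ is defined in \cite{APW} by first passing to such a presentation of $D$, we identify the two notions. A pre-dilator $D$ is a \emph{dilator} if $D(X)$ is a wellorder for each wellorder $X$. It is \emph{weakly finite} if $D(n)$ is finite for each $n\in\mathbb N$, that is, if it has finitely many terms of each arity.

Finite sequences over a linear order $Z$ can be compared in two ways. If neither sequence is a prefix of the other, the first difference decides in both cases, and the smaller sequence is said to lie \emph{to the left} of the larger. A proper prefix counts as smaller in the \emph{lexicographic} order and as larger in the \emph{Kleene-Brouwer} order $<_\KB$. We need two textbook facts, both provable in $\aca$.

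\begin{enumerate}
\item[(A)] If $Z$ is a wellorder and $w_0>_\KB w_1>_\KB\cdots$, then there is an infinite sequence $W$ over $Z$ each of whose finite prefixes is a prefix of almost all $w_i$.
\item[(B)] $\pca$ follows if, for each sequence of trees $T_n\subseteq\omega^{<\omega}$, the set of all $n$ such that $T_n$ has a path exists \cite[Lemma VI.1.1]{Si09}.
\end{enumerate}
To see (A), suppose that almost all $w_i$ extend $u$. Then almost all of them extend $u$ properly, and the letters that follow $u$ in them are eventually nonincreasing, hence eventually constant. So $u$ can be prolonged by one letter, in a unique and arithmetically definable way.

\subsection{Conventions}
For $c$ in a linear order $C$, we write $C\res c=\{x\in C:x<c\}$, and $Y<c$ means $Y\subseteq C\res c$. Sums of orders are ordered disjoint unions. For a sequence $\sigma$, the prefix of length $k$ is $\sigma\res k$, and $\sigma^-$ is $\sigma$ without its last entry. Paths are infinite. A path of a tree is \emph{leftmost} if no other path is smaller at the first position where the two differ.

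\section{Fast-growing hierarchies as trees}\label{SectTrees}
The following is the definition from \cite[\S4]{APW}, in lighter notation. There, $a\in A$ is written $a^\star$, and $\langle\alpha_1,\dots,\alpha_k\rangle$ is written $\psi(2^{\alpha_1}+\dots+2^{\alpha_k})$.

\begin{definition}\label{DefB}
Let $D$ be a pre-dilator and $A$ a linear order. Then $B_D(A)$ is the least order $C=A+S$ in which $S$ is a lexicographically ordered tree of finite sequences over $D(C)$, with root $\emp$, such that for all $s=\langle\alpha_1,\dots,\alpha_k\rangle\in S$ and $\alpha\in D(C)$,
\begin{equation}\label{eqRule}
s\cat\alpha\in S\iff\supp\alpha<s\text{ and }(k=0\text{ or }\alpha<\alpha_k).
\end{equation}
For an embedding $f\colon A\to A'$, the map $B_D(f)$ replaces each $a\in A$ by $f(a)$ throughout an expression.
\end{definition}

\begin{lemma}[$\aca$]\label{LemmaExists}
If $D$ is a pre-dilator, then $B_D(A)$ exists for each $A$, and $B_D$ is a pre-dilator.
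\end{lemma}
\begin{proof}
We define orders $C_m=A+S_m$, starting with $S_0=\{\emp\}$. Let $S_{m+1}$ consist of $\emp$ and all $s\cat\alpha$ such that $s\in S_m$ and $\alpha\in D(C_m)$ satisfy the right side of \eqref{eqRule} in $C_m$. Order it lexicographically over $D(C_m)$. Since $D$ preserves suborders, induction shows that $C_m$ is a suborder of $C_{m+1}$. The union of the $C_m$ is then the least order required.

An element $s\cat\alpha$ appears one stage after $s$ and all members of $\supp\alpha$ have appeared. Hence membership and comparison are decided by recursion on finite expressions, and the union is computable from $D$ and $A$. This recursion consults $A$ only for the relative order of the finitely many elements of $A$ that occur in the expressions. Thus $B_D$ is a denotation system, whose $n$-ary terms are the elements of $B_D(n)$ in which all of $0,\dots,n-1$ occur.
\end{proof}

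For $s\in S$, let $S_s$ be the set of all extensions of $s$ in $S$, including $s$. If $t$ ranges over the children of $s$ in increasing order, then
\begin{equation}\label{eqSum}
S_s=\{s\}+\sum_t S_t.
\end{equation}

The next lemma is not needed for the equivalence. We include it to show that Definition \ref{DefB} agrees with the numerical definition of $B_D$. Its finiteness hypothesis always holds, by Lemma \ref{LemmaSmall}(b) below.

\begin{lemma}[$\aca$]\label{LemmaNumbers}
Let $D$ be a weakly finite dilator and suppose that $C=B_D(n)$ is finite. Identify $C$ with an initial segment of $\omega$. Then $|C|=B_{D(\omega)}(n)$, and each $\langle\alpha_1,\dots,\alpha_k\rangle\in S$ is the number $B_{\alpha_k}\cdots B_{\alpha_1}(n)$.
\end{lemma}
\begin{proof}
Each $S_s$ is an interval $[s,s^+)$. Let $\alpha$ be the last entry of $s$, or $D(\omega)$ if $s$ is the root. By induction from the leaves to the root, we show that $s^+=B_\alpha(s)$ and that each child $s\cat\beta$ equals $B_\beta(s)$. This suffices, since the root is the number $n$.

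Let $\beta_1<\dots<\beta_m$ list the $\beta<\alpha$ with $N\beta\le s$. By \eqref{eqRule}, the children of $s$ are the $s_j=s\cat\beta_j$. Put $\beta_{m+1}=\alpha$ and $s_{m+1}=s^+$. By \eqref{eqSum} and the induction hypothesis, $s_1=s+1$ and $s_{j+1}=s_j^+=B_{\beta_j}(s_j)$. Induction on $j\le m+1$ now gives $B_{\beta_j}(s)=s_j$, because the maximum in \eqref{eqHierarchy} is taken over $\{s_1,\dots,s_j\}$.
\end{proof}

Under this identification, \eqref{eqRule} is the normal form condition of \cite[\S3]{APW}. Morphisms are defined there by substitution into normal forms, as they are here. Hence the two functors agree on the natural numbers, and so on all linear orders.

\section{Proof of the theorem}\label{SectTheorem}
We add to Theorem \ref{MainIntro} a fourth statement, which is the only consequence of (2) or (3) that the reversal uses.

\begin{theorem}\label{MainRestated}
Over $\aca$, these statements are equivalent:
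\begin{enumerate}
\item $\pca$;
\item $B_D$ is a weakly finite dilator whenever $D$ is;
\item $B_D$ is a dilator whenever $D$ is;
\item $B_D(\omega)$ is a wellorder whenever $D$ is a weakly finite dilator.
\end{enumerate}
\end{theorem}

Clearly, each of (2) and (3) implies (4). Both follow from (1) by Lemma \ref{LemmaExists} and the next lemma.

\begin{lemma}\label{LemmaSmall}
Let $D$ be a dilator.
\begin{enumerate}
\item[(a)] $(\pca)$ If $A$ is a wellorder, then so is $B_D(A)$.
\item[(b)] $(\aca)$ If $D$ is weakly finite and $A$ is finite, then $B_D(A)$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
Let \emph{small} mean wellordered in case (a) and finite in case (b). In both cases, small orders are wellordered, and they are closed under suborders, under $D$, and under sums indexed by small orders. Write $B_D(A)=C=A+S$. The comprehension available allows us to form the set of $s\in S$ for which $C\res s$ is small, and likewise for $S_s$. Call $s$ \emph{critical} if $C\res s$ is small but $S_s$ is not.

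Every critical $s$ has a critical child. Indeed, by \eqref{eqRule} the children of $s$ are ordered like a subset of the small order $D(C\res s)$. By \eqref{eqSum} there is a child $t$ such that $S_t$ is not small. For the least such $t$, the order
\[C\res t=C\res s+\{s\}+\sum_{t'<t}S_{t'}\]
is small, where $t'$ ranges over children of $s$. So $t$ is critical.

If $C$ is not small, then the root is critical, and we obtain a path of critical nodes $s_k=\langle\alpha_1,\dots,\alpha_k\rangle$. The union $I$ of the wellordered initial segments $C\res s_k$ is a wellorder. But \eqref{eqRule} gives $\alpha_1>\alpha_2>\cdots$ in $D(I)$, although $D$ is a dilator.
\end{proof}

It remains to derive (1) from (4). We first recall the argument for one direction of Marcone's equivalence \cite{Ma96}.

\begin{lemma}[$\aca$]\label{LemmaLeftmost}
Suppose that every tree $T\subseteq\omega^{<\omega}$ with a path has a leftmost path. Then $\pca$ holds.
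\end{lemma}
\begin{proof}
Let trees $T_0,T_1,\dots$ be given. View each $f\colon\omega\to\omega$ as a sequence of columns $f_n(i)=f(\pi(n,i))$, where $\pi$ is a pairing bijection that increases in $i$. Consider the condition that, for every $n$ with $f_n(0)=0$, the sequence $f_n(1),f_n(2),\dots$ is a path through $T_n$. The finite sequences that do not yet violate it form a tree $T$, whose paths are the functions that satisfy it. One of these is the constant function $1$, so $T$ has a leftmost path $f$.

If $f_n(0)=0$, then $T_n$ has a path. Conversely, if $T_n$ has a path $h$, then $f_n(0)=0$, since otherwise we could move $f$ to the left by replacing $f_n$ with $0\cat h$. Now apply (B).
\end{proof}

From now on, fix a tree $T\subseteq\omega^{<\omega}$ that has a path. Let
\[U=\{\emp\}\cup\{\sigma\cat n:\sigma\in T,\ n\in\omega\}.\]
This tree has the same paths as $T$. Order $U$ lexicographically and put $L=\omega+U$. Every path $g$ gives a descending sequence in $L$, namely
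\begin{equation}\label{eqDescending}
(g\res k)\cat(g(k)+1)\qquad(k\in\omega).
\end{equation}
In particular, $L$ is illfounded.

List the elements of $L$ in order type $\omega$, so that each node of $U$ comes after its proper prefixes. For nonempty $\sigma\in U$, define the finite suborder
\[F_\sigma=\{x\in L: x\text{ is listed before }\sigma\text{ and }x<_L\sigma^-\}.\]
Note that $F_\tau\subseteq F_\sigma$ whenever $\tau$ is a nonempty prefix of $\sigma$.

\begin{definition}\label{DefE}
For a linear order $X$, let $E(X)$ be the set of pairs $(\sigma,e)$ such that $\sigma\in U$ is nonempty and $e\colon F_\sigma\to X$ is an embedding. If $\sigma$ has length $k$, we associate to this pair the following word over the alphabet $\omega+X$:
\[w(\sigma,e)=\sigma(0)\ \ e[F_{\sigma\res1}]\ \ \sigma(1)\ \ e[F_{\sigma\res2}]\ \ \cdots\ \ \sigma(k-1)\ \ e[F_{\sigma\res k}].\]
Here each $\sigma(i)$ is a letter from $\omega$, and each block $e[F]$ lists the values of $e$ on $F$ in increasing order. Pairs are compared by the Kleene-Brouwer order of their words.
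\end{definition}

A pair can be recovered from its word, so $E(X)$ is linearly ordered. Regard $\sigma$ as a term of arity $|F_\sigma|$, and the values of $e$ as its parameters. Comparisons depend only on the terms and on the relative order of the parameters, so $E$ is a pre-dilator. It is weakly finite: the first $n$ elements of $L$ lie in the summand $\omega$, and hence belong to $F_\sigma$ for all but finitely many $\sigma$.

If $(\sigma,e),(\tau,e')\in E(X)$ and the maps $e,e'$ are restrictions of one function, then the two words agree for as long as $\sigma$ and $\tau$ do. In that case,
\begin{equation}\label{eqCompare}
(\sigma,e)<(\tau,e')\iff\sigma<_\KB\tau.
\end{equation}

\begin{lemma}[$\aca$]\label{LemmaEmbedding}
The order $L$ embeds into $B_E(\omega)$.
\end{lemma}
\begin{proof}
Write $B_E(\omega)=C=\omega+S$. We define $r\colon L\to C$ by recursion along the listing of $L$. Put $r(n)=n$ for $n\in\omega$ and $r(\emp)=\emp$. For nonempty $\sigma\in U$, put
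\[r(\sigma)=r(\sigma^-)\cat\alpha_\sigma,\qquad\text{where }\alpha_\sigma=(\sigma,r\res F_\sigma).\]
We show by induction that, at each step, the map defined so far is an embedding into $C$. Since $r$ fixes $\omega$ and sends the root to the root, we need only consider the step for a nonempty node $\sigma$.

The node $\sigma^-$ and all elements of $F_\sigma$ are listed before $\sigma$, and $F_\sigma<_L\sigma^-$. So the induction hypothesis gives
\[\alpha_\sigma\in E(C)\qquad\text{and}\qquad\supp\alpha_\sigma=r[F_\sigma]<r(\sigma^-).\]
If $\sigma^-$ is nonempty, then the last entry of $r(\sigma^-)$ is $\alpha_{\sigma^-}$, and $\alpha_\sigma<\alpha_{\sigma^-}$ by \eqref{eqCompare}. Hence $r(\sigma)\in S$ by \eqref{eqRule}.

To see that the order is preserved, note that $r(\rho)=\langle\alpha_{\rho\res1},\dots,\alpha_{\rho\res k}\rangle$ for every node $\rho$ of length $k$ treated so far. Let $\rho<_L\tau$ be two such nodes. If $\rho$ is a proper prefix of $\tau$, then $r(\rho)$ is a proper prefix of $r(\tau)$. Otherwise $\rho(i)<\tau(i)$ at the first position $i$ where they differ. Then $r(\rho)$ and $r(\tau)$ agree before position $i$, and $\alpha_{\rho\res(i+1)}<\alpha_{\tau\res(i+1)}$ by \eqref{eqCompare}. In both cases, $r(\rho)<r(\tau)$.
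\end{proof}

\begin{lemma}[$\aca$]\label{LemmaBranch}
If $E$ is not a dilator, then $T$ has a leftmost path.
\end{lemma}
\begin{proof}
Take a wellorder $X$ and a descending sequence in $E(X)$. By (A), there is an infinite word $W$ over $\omega+X$ each of whose finite prefixes is a prefix of some $w(\sigma,e)$. In these words, the length of each block is determined by the letters from $\omega$ that precede it. So $W$ is the union of words $w(f\res k,e_k)$, $k\ge1$, where $f$ is a path through $U$, hence through $T$, and $e_1\subseteq e_2\subseteq\cdots$. The union of the $e_k$ embeds $J=\bigcup_{k\ge1}F_{f\res k}$ into $X$. Thus $J$ is a wellordered subset of $L$.

Any node $\tau\in U$ to the left of $f$ belongs to $J$, because for large $k$ it is listed before $f\res k$ and satisfies $\tau<_Lf\res(k-1)$. If a path $g$ were to the left of $f$, then almost all nodes of the descending sequence \eqref{eqDescending} would be to the left of $f$, and so in $J$. Hence $f$ is leftmost.
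\end{proof}

\begin{proof}[Proof of Theorem \ref{MainRestated}]
Only the implication from (4) to (1) is left. Given a tree $T$ with a path, form $L$ and the weakly finite pre-dilator $E$ as above. Since $L$ is illfounded, so is $B_E(\omega)$, by Lemma \ref{LemmaEmbedding}. By (4), $E$ is not a dilator. So $T$ has a leftmost path by Lemma \ref{LemmaBranch}, and Lemma \ref{LemmaLeftmost} yields $\pca$.
\end{proof}

\begin{remark}
As noted in \cite{APW}, the base theory of Theorem \ref{MainIntro} can be lowered to $\rca$. This too can be seen without Freund's work. The construction in Lemma \ref{LemmaExists} is computable, and it needs only $\Pi^0_1$-induction. If $D$ is the identity dilator, which is weakly finite, then $B_D(A)$ contains the lexicographic order $2^A$ of finite descending sequences in $A$. So each of (2) and (3) implies that $2^A$ is a wellorder whenever $A$ is. Over $\rca$, this statement implies $\aca$ (Girard \cite[Theorem 5.4.1]{Gi87}; see also Hirst \cite{Hi94}).
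\end{remark}

\begin{remark}
The method also proves, in $\aca$, that Freund's principle implies $\pca$. That principle provides, for each dilator $D$, a wellorder $X$ and a map $\vartheta\colon D(X)\to X$ which satisfies, among other things,
\begin{equation}\label{eqBH}
\alpha<\beta\ \text{ and }\ \supp\alpha<\vartheta\beta\quad\Longrightarrow\quad\vartheta\alpha<\vartheta\beta.
\end{equation}
Given a tree $T$ with a path, let $L$ now consist of the nonempty nodes of $T$, ordered by $<_\KB$ and listed with prefixes first. Let $F_\sigma$ be the set of nodes that are listed before $\sigma$ and lie to its left. These sets grow when $\sigma$ is extended, so Definition \ref{DefE}, with $T$ in place of $U$, gives a pre-dilator $E$ that satisfies \eqref{eqCompare}.

Suppose that $E$ is a dilator, and take $X$ and $\vartheta$ as above. Define $r(\sigma)=\vartheta\alpha_\sigma$ along the listing, where $\alpha_\sigma=(\sigma,r\res F_\sigma)$. We claim that $r$ embeds each finite initial part $P$ of the listing into $X$. By induction on $|P|$, we have $\alpha_\sigma\in E(X)$ for all $\sigma\in P$. Fix $\tau\in P$. We prove $r(\sigma)<r(\tau)$ for all $\sigma<_\KB\tau$ in $P$ by a side induction on $\sigma$ along $<_\KB$. The side induction hypothesis gives $\supp\alpha_\sigma=r[F_\sigma]<r(\tau)$, and \eqref{eqCompare} gives $\alpha_\sigma<\alpha_\tau$, so \eqref{eqBH} applies. Thus $L$ embeds into $X$, which is impossible as $T$ has a path.

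So $E$ is not a dilator. As in Lemma \ref{LemmaBranch}, we obtain a path $f$ such that the nodes to its left are wellordered by $<_\KB$. Then $f$ is leftmost, and Lemma \ref{LemmaLeftmost} applies.
\end{remark}

\end{document}
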